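\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bdT}{\mathbf{T}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Space curve $L^2$ restriction: an elementary proof]{An elementary proof of space curve $L^2$ Fourier restriction for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a single short proof of the sharp $L^2$ restriction theorem for non-degenerate curves in $\R^n$ and of the wave packet square function estimate of Cuenin--Denson--Hickman. The analytic input consists of Plancherel's theorem and the inequalities of Bessel, H\"older and Minkowski. The proof works for every orthonormal system and reaches the endpoint, so it also establishes the orthonormal restriction conjecture of those authors in all dimensions. The main step is a broad/narrow argument in which an interval is cut into pieces of equal mass rather than equal length.
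\end{abstract}

\maketitle

\section{Introduction}

\subsection{\texorpdfstring{$L^2$}{L2} Fourier restriction for space curves}
Throughout, $n \geq 2$ and $\gamma \colon [-2,2] \to \R^n$ is a smooth curve which is \textit{non-degenerate}, meaning that
\begin{equation}\label{eq: nondeg}
  \det\big(\gamma^{(1)}(t), \dots, \gamma^{(n)}(t)\big) \neq 0 \qquad \textrm{for all $t \in [-2,2]$.}
\end{equation}
Given a smooth cutoff $\alpha$ supported in $[-1,1]$, the associated \textit{extension operator} is
\begin{equation*}
  \cE_\gamma g(x) := \int_{-1}^1 e^{2\pi i x \cdot \gamma(t)} g(t) \alpha(t)\,\ud t, \qquad x \in \R^n.
\end{equation*}
Its $L^p$-$L^q$ bounds were obtained in the full range by Drury~\cite{Drury}. The case $p = 2$ goes back to Prestini~\cite{Prestini} and Christ~\cite{Christ}, and its critical exponent is
\begin{equation*}
  q_n := n(n+1).
\end{equation*}

\begin{theorem}\label{thm: L2}
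If $q_n \leq q \leq \infty$, then every $g \in L^2(\R)$ satisfies\footnote{The notation $X \lesssim_\gamma Y$, or $X = O_\gamma(Y)$, means that $|X| \leq CY$ with $C$ determined by $n$ and the objects in the subscript.}
\begin{equation*}
  \|\cE_\gamma g\|_{L^q(\R^n)} \lesssim_{\gamma,\alpha} \|g\|_{L^2(\R)}.
\end{equation*}
\end{theorem}

Cuenin, Denson and Hickman \cite[Theorem 1.1]{CDH-R} recently gave a proof of this theorem modelled on the Stein--Tomas argument.

\subsection{Square function bounds for orthonormal systems}
The second theorem of \cite{CDH-R} concerns wave packets. Fix a smooth function $\zeta \geq 0$ supported in $[-1/2,1/2]$ with $\|\zeta\|_{L^2(\R)} = 1$. At a scale $R \geq 1$, the \textit{wave packet} attached to a plate $T$ with centre $x_T \in \R^n$ and direction $s_T \in [-1,1]$ is
\begin{equation*}
  g_T(t) := R^{1/2n} e^{-2\pi i x_T \cdot \gamma(t)} \zeta\big(R^{1/n}(t - s_T)\big).
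\end{equation*}
We only need the parameters $(x_T,s_T)$, and not the plate itself. A family $\bdT$ at a common scale $R$ is \textit{direction-separated} if $|s_T - s_{T'}| > R^{-1/n}$ for all distinct $T, T' \in \bdT$.

\begin{theorem}[{\cite[Theorem 1.4]{CDH-R}}]\label{thm: wp}
Suppose $q > q_n$ and $0 < r \leq q/2n$. For every direction-separated family $\bdT$ and every complex sequence $\nu = (\nu_T)_{T \in \bdT}$,
\begin{equation*}
  \Big\| \sum_{T \in \bdT} \nu_T |\cE_\gamma g_T|^2 \Big\|_{L^{q/2}(\R^n)} \lesssim_{\gamma,\alpha} \|\nu\|_{\ell^r}.
\end{equation*}
\end{theorem}

This note gives a short, self-contained proof of both theorems. The problem becomes easier once the special form of the $g_T$ is forgotten, and what we prove is the following statement, conjectured in \cite[Conjecture 1.2]{CDH-O}.

\begin{theorem}\label{thm: ON}
Suppose $q_n \leq q \leq \infty$ and $0 < r \leq q/2n$. For every finite or countable orthonormal system $(g_j)_j$ in $L^2(\R)$ and every complex sequence $\nu = (\nu_j)_j$,
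\begin{equation}\label{eq: ON}
  \Big\| \sum_j \nu_j |\cE_\gamma g_j|^2 \Big\|_{L^{q/2}(\R^n)} \lesssim_{\gamma,\alpha} \|\nu\|_{\ell^r}.
\end{equation}
\end{theorem}

Theorem~\ref{thm: L2} is the case of a single function. Direction-separated wave packets have norm one and disjoint supports, so Theorem~\ref{thm: wp} is also a special case, and it remains true at $q = q_n$.

For $n = 2$, Theorem~\ref{thm: ON} is due to Frank--Sabin~\cite{FS}. For $n \geq 3$, the bound \eqref{eq: ON} was proved in \cite{CDH-O} for $q > q_n$ and $r < 2q/q_n$, and the conditions $q \geq q_n$ and $r \leq q/2n$ were shown there to be necessary. To our knowledge, the full range is new for every $n \geq 3$.

\subsection{The method and its antecedents}
In \cite{CDH-R}, Theorem~\ref{thm: wp} is reduced to a Kakeya inequality for plates by means of the Arkhipov--Chubarikov--Karatsuba oscillatory integral estimate. The Kakeya inequality is then proved by a broad/narrow induction over a class of rescaled curves, followed by real interpolation. Theorem~\ref{thm: L2} is treated there by a separate argument, which decomposes the kernel of $\cE_\gamma\cE_\gamma^*$ and upgrades a weak-type bound.

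The shortest earlier route to Theorem~\ref{thm: L2} that we know is the classical one. It applies the Hausdorff--Young inequality to $(\cE_\gamma g)^n$, and then a fractional integration inequality with a Vandermonde kernel. This is brief once both inequalities are granted, but the endpoint difficulty sits in the second of them, which is proved in \cite{Christ} by rearrangement and interpolation. That argument also does not give Theorem~\ref{thm: wp}.

The proof below uses no oscillatory integral estimate, Kakeya inequality, rescaling, fractional integration or interpolation theorem. It has three steps, each with a precedent.
\begin{enumerate}
\item Orthonormality is used only in a pointwise bound coming from Bessel's inequality (Lemma~\ref{lem: Bessel}). Bessel's inequality is the usual source of $L^\infty$ bounds in this subject; see \cite{FS} for the general theory.
\item Plancherel's theorem gives an $n$-linear $L^2$ estimate (Lemma~\ref{lem: Plancherel}). This is well known: the change of variables is that of \cite{Prestini, Christ}, and the $L^2$ form is used by Ham--Lee~\cite{HL}. Together with the first step, it yields a gain when the intervals involved have different lengths, and we use this gain to sum over scales. Stovall~\cite[Lemma 4.1]{Stovall} uses a similar gain to sum over torsion scales.
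\item We pass to the linear estimate by the broad/narrow method of Bourgain--Guth~\cite{BG}, which was applied to curves in \cite{HL, CDH-R}. We cut intervals into pieces of equal mass, a device borrowed from Christ--Kiselev~\cite{CK}. The narrow term can then be absorbed even at the scale-invariant exponent $q_n$.
\end{enumerate}
We bypass, and do not recover, the Kakeya inequality of \cite{CDH-R} and the link with Fourier decay which motivates that paper.

\section{Orthonormal Fourier restriction via multilinear estimates}

In this section we prove Theorem~\ref{thm: ON}. By homogeneity, the triangle inequality and monotone convergence, we may assume that $|\alpha| \leq 1$, that $\nu_j \geq 0$ and that the system $(g_j)_j$ is finite. These data are fixed from now on. All intervals are compact subintervals of $[-1,1]$ of positive length, and \textit{non-overlapping} means having disjoint interiors.

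\subsection{Reduction to a local estimate}
Put $r_n := q_n/2n = (n+1)/2$. For an interval $I$, write $\cE_I g := \cE_\gamma(g\chi_I)$, and define the \textit{square function} and the \textit{mass} of $I$ by
\begin{equation*}
  S_I(x) := \Big( \sum_j \nu_j |\cE_I g_j(x)|^2 \Big)^{1/2}
  \qquad \textrm{and} \qquad
  \mu(I) := \int_I \sum_j \nu_j^{r_n} |g_j(t)|^2\,\ud t.
\end{equation*}
If $I$ is, up to a null set, a finite or countable union of non-overlapping intervals $J$, then the triangle inequality in $\ell^2$ gives
\begin{equation}\label{eq: subadd}
  S_I(x) \leq \sum_J S_J(x).
\end{equation}
The heart of the matter is the following bound.

\begin{proposition}\label{prop: local}
There is some $0 < \delta \leq 1$, depending only on $\gamma$, such that every interval $I$ with $|I| \leq \delta$ satisfies
\begin{equation*}
  \int_{\R^n} S_I^{q_n} \lesssim_\gamma \mu(I)^n.
\end{equation*}
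\end{proposition}

Orthonormality enters only through the next lemma.

\begin{lemma}\label{lem: Bessel}
For every interval $I$ and every $x \in \R^n$ we have $\sum_j |\cE_I g_j(x)|^2 \leq |I|$. Consequently,
\begin{equation}\label{eq: Bessel}
  S_I(x)^{2\theta} \leq |I|^{\theta - 1} \sum_j \nu_j^\theta |\cE_I g_j(x)|^2 \qquad \textrm{for $1 \leq \theta < \infty$.}
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\cE_I g_j(x)$ are the inner products of the $g_j$ with a single function, whose modulus is at most $\chi_I$. The first claim is therefore Bessel's inequality. For the second, put $w_j := |\cE_I g_j(x)|^2$ and use H\"older's inequality in the form $(\sum_j \nu_j w_j)^\theta \leq (\sum_j w_j)^{\theta-1} \sum_j \nu_j^\theta w_j$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm: ON}, assuming Proposition~\ref{prop: local})]
The $\ell^r$ norms decrease with $r$, so we may take $r = q/2n$. Let $S := S_{[-1,1]}$, so that $S^2$ is the sum in \eqref{eq: ON}. Divide $[-1,1]$ into $O_\gamma(1)$ intervals of length at most $\delta$. Each has mass at most $\sum_j \nu_j^{r_n}$, so \eqref{eq: subadd} and Proposition~\ref{prop: local} give
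\begin{equation*}
  \|S^2\|_{L^{q_n/2}(\R^n)} \lesssim_\gamma \Big( \sum_j \nu_j^{r_n} \Big)^{2n/q_n} = \|\nu\|_{\ell^{r_n}}.
\end{equation*}
This is the case $q = q_n$. If $q_n < q < \infty$, let $\theta := q/q_n$. By \eqref{eq: Bessel} and the case just proved, applied to the coefficients $\nu_j^\theta$,
\begin{equation*}
  \|S^2\|_{L^{q/2}(\R^n)} \leq 2\, \Big\| \sum_j \nu_j^\theta |\cE_\gamma g_j|^2 \Big\|_{L^{q_n/2}(\R^n)}^{1/\theta} \lesssim_\gamma \|\nu\|_{\ell^{\theta r_n}},
\end{equation*}
and $\theta r_n = q/2n$. The case $q = \infty$ follows from the first claim of Lemma~\ref{lem: Bessel}.
\end{proof}

\subsection{Multilinear estimates}
The constant $\delta$ comes from the following standard lemma, which is the only place where the geometry of the curve is used.

\begin{lemma}\label{lem: Plancherel}
There is some $0 < \delta \leq 1$, depending only on $\gamma$, with the following property. If $J_1, \dots, J_n$ are disjoint intervals lying in a common interval of length at most $\delta$, then for all $f_1, \dots, f_n \in L^2(\R)$,
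\begin{equation*}
  \int_{\R^n} \prod_{k=1}^n |\cE_{J_k} f_k|^2 \lesssim_\gamma \prod_{k < l} \dist(J_k,J_l)^{-1} \prod_{k=1}^n \int_{J_k} |f_k|^2.
\end{equation*}
\end{lemma}

\begin{proof}
On the box $Q := J_1 \times \cdots \times J_n$, the map $\Phi(t) := \gamma(t_1) + \cdots + \gamma(t_n)$ has Jacobian $D(t) := \det(\gamma'(t_1), \dots, \gamma'(t_n))$. Column operations express this in terms of divided differences:
\begin{equation*}
  D(t) = \det\big( \gamma'[t_1], \gamma'[t_1,t_2], \dots, \gamma'[t_1,\dots,t_n] \big) \prod_{k<l} (t_l - t_k).
\end{equation*}
The mean value theorem for divided differences, applied in each coordinate, shows that $\gamma'[t_1,\dots,t_k] = \gamma^{(k)}(t_1)/(k-1)! + O_\gamma(\delta)$. For small $\delta$, it follows from \eqref{eq: nondeg} and compactness that
\begin{equation}\label{eq: Jacobian}
  |D(t)| \gtrsim_\gamma \prod_{k<l} \dist(J_k,J_l) > 0 \qquad \textrm{for all $t \in Q$.}
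\end{equation}
In particular, $D$ has constant sign on $Q$.

For $s, t \in Q$ we have $\Phi(t) - \Phi(s) = \sum_k (t_k - s_k) v_k$, where
\begin{equation*}
  v_k := \int_0^1 \gamma'\big(s_k + u(t_k - s_k)\big)\,\ud u.
\end{equation*}
By multilinearity, $\det(v_1,\dots,v_n)$ is an average of values of $D$ on $Q$, and so is non-zero. Hence $\Phi$ is injective.

Let $F(t) := \prod_k f_k(t_k)\alpha(t_k)$. Substituting $\xi = \Phi(t)$, we see that $\prod_k \cE_{J_k} f_k$ is the inverse Fourier transform of the function equal to $(F/|D|) \circ \Phi^{-1}$ on $\Phi(Q)$ and to zero elsewhere. By Plancherel's theorem, its squared $L^2$ norm is $\int_Q |F|^2/|D|$. Now apply \eqref{eq: Jacobian}.
\end{proof}

The two lemmas combine directly. Let $J_1, \dots, J_n$ be as in Lemma~\ref{lem: Plancherel}. Applying \eqref{eq: Bessel} with $\theta = r_n$ to each of them gives
\begin{equation*}
  \prod_{k=1}^n S_{J_k}^{n+1} \leq \Big(\prod_{k=1}^n |J_k|^{\frac{n-1}{2}}\Big) \sum_{j_1, \dots, j_n} \prod_{k=1}^n \nu_{j_k}^{r_n} |\cE_{J_k} g_{j_k}|^2.
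\end{equation*}
The first factor on the right equals $\prod_{k<l} (|J_k||J_l|)^{1/2}$. Integrating term by term with Lemma~\ref{lem: Plancherel}, we obtain
\begin{equation}\label{eq: multi}
  \int_{\R^n} \prod_{k=1}^n S_{J_k}^{n+1} \lesssim_\gamma \prod_{k<l} \frac{(|J_k||J_l|)^{1/2}}{\dist(J_k,J_l)} \prod_{k=1}^n \mu(J_k).
\end{equation}

Intervals of equal mass can have very different lengths, so we need a form of \eqref{eq: multi} with no geometric factor. A weak separation condition is enough.

\begin{definition}
A tuple $(I_1, \dots, I_n)$ of non-overlapping intervals is \textit{admissible} if $\dist(I_1,I_l) \geq |I_1|$ for $2 \leq l \leq n$.
\end{definition}

\begin{lemma}\label{lem: admissible}
If $(I_1, \dots, I_n)$ is admissible and the $I_k$ lie in a common interval of length at most $\delta$, then
\begin{equation*}
  \int_{\R^n} \prod_{k=1}^n S_{I_k}^{n+1} \lesssim_\gamma \prod_{k=1}^n \mu(I_k).
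\end{equation*}
\end{lemma}

\begin{proof}
For $I = [a,b]$, let $\cW(I)$ consist of the Whitney intervals
\begin{equation*}
  [a+h, a+2h] \quad \textrm{and} \quad [b-2h, b-h], \qquad h = |I|/4,\ |I|/8,\ |I|/16, \dots.
\end{equation*}
These tile $(a,b)$, and each $J \in \cW(I)$ is at distance at least $|J|$ from both $a$ and $b$. So for any choice of $J_k \in \cW(I_k)$,
\begin{equation*}
  \dist(J_k,J_l) \geq |J_k| + |J_l| + \dist(I_k,I_l) \qquad \textrm{for $k < l$.}
\end{equation*}
Every fraction in \eqref{eq: multi} is therefore at most $1$, and we keep only those with $k = 1$. Write $u(J) := |J|/|I_1|$. Admissibility and the bound $u(J_1) \leq 1$ give
\begin{equation*}
  \prod_{k<l} \frac{(|J_k||J_l|)^{1/2}}{\dist(J_k,J_l)}
  \leq \prod_{l=2}^n \frac{u(J_1)^{1/2} u(J_l)^{1/2}}{1 + u(J_l)}
  \leq \prod_{k=1}^n \min\big\{u(J_k), u(J_k)^{-1}\big\}^{1/2}.
\end{equation*}
By \eqref{eq: subadd}, Minkowski's inequality and \eqref{eq: multi}, and since $\mu(J_k) \leq \mu(I_k)$,
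\begin{equation*}
  \Big\| \prod_{k=1}^n S_{I_k} \Big\|_{L^{n+1}(\R^n)}
  \lesssim_\gamma \prod_{k=1}^n \Big( \mu(I_k)^{\frac{1}{n+1}} \sum_{J \in \cW(I_k)} \min\big\{u(J), u(J)^{-1}\big\}^{\frac{1}{2(n+1)}} \Big).
\end{equation*}
As $J$ ranges over $\cW(I_k)$, the number $u(J)$ runs twice through a geometric progression of ratio $1/2$. Each sum on the right is thus bounded by a constant depending only on $n$.
\end{proof}

\subsection{The proof of the local estimate}
It remains to pass from Lemma~\ref{lem: admissible} to a linear bound.

\begin{proof}[Proof (of Proposition~\ref{prop: local})]
Take $\delta$ from Lemma~\ref{lem: Plancherel}, and write $q := q_n$ and $K := 2(2n+2)^q$. Fix a ball $B \subset \R^n$, and let $A$ be the least constant such that
\begin{equation}\label{eq: A}
  \int_B S_I^q \leq A\, \mu(I)^n \qquad \textrm{for all intervals $I$ with $|I| \leq \delta$.}
\end{equation}
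For such $I$, the Cauchy--Schwarz inequality and \eqref{eq: Bessel} give $S_I^{n+1} \leq |I|^{r_n} \mu(I) \leq \mu(I)$. Hence $A \leq |B| < \infty$, and intervals of mass zero may be ignored. It suffices to bound $A$ by a constant depending only on $\gamma$.

Let $|I| \leq \delta$ and $\mu(I) > 0$. Since $\mu$ has no atoms, we can divide $I$ into a family $\cI$ of $K$ non-overlapping intervals, each of mass $\mu(I)/K$. We claim that, pointwise,
\begin{equation}\label{eq: bn}
  S_I^q \leq (2n+2)^q \sum_{J \in \cI} S_J^q + (2K)^q \sum_{\substack{(I_1,\dots,I_n) \in \cI^n \\ \textrm{admissible}}} \prod_{k=1}^n S_{I_k}^{n+1}.
\end{equation}

Given $x$, select $n+2$ intervals $J \in \cI$ with the largest values of $S_J(x)$, and let $m$ be the smallest of these $n+2$ values. By \eqref{eq: subadd},
\begin{equation}\label{eq: top}
  S_I(x) \leq (n+1) \max_{J \in \cI} S_J(x) + Km.
\end{equation}
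Let $I_1$ be a shortest selected interval. On each side of $I_1$, discard the nearest selected interval, if there is one. Besides $I_1$, at least $n-1$ selected intervals $I_2, \dots, I_n$ remain. Between each of them and $I_1$ lies a discarded interval, whose length is at least $|I_1|$. Thus $(I_1,\dots,I_n)$ is admissible, and $m^q \leq \prod_k S_{I_k}(x)^{n+1}$. Raising \eqref{eq: top} to the power $q$ now gives \eqref{eq: bn}.

Integrate \eqref{eq: bn} over $B$. By \eqref{eq: A}, each of the $K$ terms in the first sum has integral at most $A(\mu(I)/K)^n$. By Lemma~\ref{lem: admissible}, each of the at most $K^n$ terms in the second sum has integral at most $C_\gamma(\mu(I)/K)^n$. Therefore
\begin{equation*}
  \int_B S_I^q \leq \Big( (2n+2)^q K^{1-n} A + (2K)^q C_\gamma \Big) \mu(I)^n.
\end{equation*}
Since $n \geq 2$, the coefficient of $A$ is at most $1/2$. The minimality of $A$ gives $A \leq A/2 + (2K)^q C_\gamma$, and so $A \leq 2(2K)^q C_\gamma$.
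\end{proof}

This completes the proof of Theorem~\ref{thm: ON}, and with it those of Theorems~\ref{thm: L2} and~\ref{thm: wp}.

\subsection{Comments}

\subsubsection*{Away from the endpoint}
Lemma~\ref{lem: admissible} and the division by mass are needed only to reach $q = q_n$. In the range of Theorem~\ref{thm: wp} the proof is shorter still. Let $q_n < q < \infty$, put $r := q/2n$ and $\kappa := n(r - r_n) > 0$, and define $\mu$ with $r$ in place of $r_n$. Let $A$ be the least constant such that $\int_B S_I^q \leq A|I|^\kappa \mu(I)^n$ whenever $|I| \leq \delta$. It is finite because $S_I^{2r} \leq |I|^r\mu(I)$.

Divide $I$ into $K \geq 2n$ pieces of equal length. If $I_1, \dots, I_n$ are distinct and pairwise non-adjacent pieces, then Lemma~\ref{lem: Bessel} with $\theta = r$ and Lemma~\ref{lem: Plancherel} give
\begin{equation*}
  \int_{\R^n} \prod_{k=1}^n S_{I_k}^{2r} \lesssim_\gamma |I|^\kappa \mu(I)^n.
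\end{equation*}
Any $2n-1$ pieces include $n$ of this kind. Selecting the $2n-1$ largest values in the argument for \eqref{eq: bn}, we find that $A \leq (4n)^q K^{-\kappa} A + O_{\gamma,q,K}(1)$. This bounds $A$ once $K$ is large in terms of $n$ and $q$. At $q = q_n$ the gain $K^{-\kappa}$ disappears, and dividing by mass supplies the gain $K^{1-n}$ in its place.

\subsubsection*{Regularity}
Theorem~\ref{thm: ON} holds for any bounded measurable $\alpha$ and any $C^n$ curve satisfying \eqref{eq: nondeg}. The only change is in Lemma~\ref{lem: Plancherel}, where the error $O_\gamma(\delta)$ is replaced by a multiple of the modulus of continuity of $\gamma^{(k)}$ at scale $\delta$.

\begin{thebibliography}{99}

\bibitem{BG}
J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{Christ}
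M.~Christ, \emph{On the restriction of the Fourier transform to curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc. \textbf{287} (1985), 223--238.

\bibitem{CK}
M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CDH-R}
J.-C.~Cuenin, J.~Denson and J.~Hickman, \emph{Remarks on space curve $L^2$ Fourier restriction}, preprint (2026), arXiv:2610.27968.

\bibitem{CDH-O}
J.-C.~Cuenin, J.~Denson and J.~Hickman, \emph{Space curve Fourier restriction for orthonormal functions}, preprint (2026), arXiv:2610.02596.

\bibitem{Drury}
S.~W.~Drury, \emph{Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), 117--123.

\bibitem{FS}
R.~L.~Frank and J.~Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

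\bibitem{HL}
S.~Ham and S.~Lee, \emph{Restriction estimates for space curves with respect to general measures}, Adv. Math. \textbf{254} (2014), 251--279.

\bibitem{Prestini}
E.~Prestini, \emph{A restriction theorem for space curves}, Proc. Amer. Math. Soc. \textbf{70} (1978), 8--10.

\bibitem{Stovall}
B.~Stovall, \emph{Uniform estimates for Fourier restriction to polynomial curves in $\R^d$}, Amer. J. Math. \textbf{138} (2016), 449--471.

\end{thebibliography}

\end{document}
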